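\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\m}{\mathfrak m}
\newcommand{\Kta}{K^{\rm ta}}
\newcommand{\Gta}{G^{\rm ta}_K}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\SL}{SL}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Question}{Question}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}

\begin{document}

\title{Tame Galois extensions with prescribed pro-$p$ group}
\author{Claude}
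\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be any number field and $p$ any prime, including $p=2$. We characterize the Galois groups of the tame pro-$p$ extensions of $K$ that contain neither a non-trivial unramified extension of $K$ nor an infinite unramified tower. They are the countably based pro-$p$ groups that are inertially generated and have a basis of inertially generated open subgroups. This extends a theorem of Hajir, Larsen, Maire and Ramakrishna, which requires $\mu_p\not\subset K$, finite generation, and inertial generation of every term of the $p$-central series. In particular, a $p$-adic analytic pro-$p$ group with pluperfect Lie algebra is a tame Galois group over $\Q$ exactly when it is inertially generated.
\end{abstract}

\maketitle

Fix a number field $K$ and a prime $p$. Write $\Kta$ for the compositum of the tamely ramified extensions of $K$, and $\Gta$ for $\Gal(\Kta/K)$. Hajir, Larsen, Maire and Ramakrishna \cite{HLMR} raised the following problem.

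\begin{Question}
Which finitely generated pro-$p$ groups are quotients of $\Gta$?
\end{Question}

Here is what was known.

$-$ All finite $p$-groups occur, by work of Scholz, Reichardt and Shafarevich; see \cite[Chapter IX]{NSW}. Finitely many local conditions can be imposed when $\mu_p\not\subset K$, by Neukirch \cite{Ne}. For general $K$ they can be imposed up to the Brauer--Manin obstruction, by Harpaz and Wittenberg \cite{HW} for supersolvable groups and by Demeio \cite{De} for solvable groups. These statements do not confine the remaining inertia to a given set of elements, as passing to an infinite group requires.

$-$ The main theorem of \cite{HLMR} assumes $\mu_p\not\subset K$, hence $p>2$. It realizes the finitely generated pro-$p$ groups that are \emph{stably inertially generated}: every term $P_n(G)$ of the $p$-central series is inertially generated, in the sense recalled below.

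$-$ Infinite unramified extensions remain poorly understood. Fontaine and Mazur \cite[Conjecture 5a]{FM} predict that their Galois groups are never $p$-adic analytic.

\medskip

Call an element $y$ of a pro-$p$ group $G$ \emph{inertial} if $xyx^{-1}=y^u$ for some $x\in G$ and some $u\in\Z_p^\times$ of infinite order. For odd $p$ and $y\ne1$ this is the definition of \cite{HLMR}. Torsion elements and generators of tame inertia groups are inertial. Since $x$ may be replaced by a power, $y$ stays inertial in any open subgroup containing it. Let $\In(G)$ be the closed subgroup generated by the inertial elements. We say that $G$ is \emph{inertially generated} if $\In(G)=G$. We say that $G$ \emph{has enough inertia} if $\In(U)$ is open for every open subgroup $U$. Equivalently, the inertially generated open normal subgroups form a basis at~$1$.

We prove:

\begin{Theorem}\label{A}
Let $K$ be any number field, $p$ any prime and $G$ a pro-$p$ group. The following are equivalent.
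\begin{itemize}
\item[$(i)$] $G$ is countably based, is inertially generated and has enough inertia.
\item[$(ii)$] $G\cong\Gal(L/K)$ for some $L\subset\Kta$ such that $K$ has no non-trivial unramified extension in $L$, and no number field between $K$ and $L$ has an infinite unramified extension in $L$.
\end{itemize}
One can then choose $L$ so that infinitely many places, including any given finite set, split completely.
\end{Theorem}

Stably inertially generated groups satisfy $(i)$. The converse fails already for the Sylow pro-$p$ subgroup of $\SL_2(\Z_p)$; see Example \ref{iwahori}. For odd $p$, the assumption $\mu_p\not\subset K$ of \cite{HLMR} could be removed by base change from $\Q$. There is no such reduction for $p=2$.

The method also applies to groups that are not inertially generated.

\begin{Theorem}\label{B}
Let $G$ be a countably based pro-$p$ group with enough inertia.
\begin{itemize}
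\item[$(1)$] Suppose that $\mu_p\not\subset K$, or that $p$ does not divide the class number of $K$. Then $G$ is a quotient of $\Gta$ if and only if the finite group $G/\In(G)$ is the Galois group of an unramified extension of $K$.
\item[$(2)$] Suppose that $G$ is finitely presented, with $K$ arbitrary. Then $G$ is a quotient of $\Gta$ if and only if, for every open normal $U$, there is a surjection $G_K\to G/U$ whose restriction to each decomposition group has a tame lift to $G$.
\end{itemize}
\end{Theorem}

The hypothesis in $(1)$ cannot be dropped; see Example \ref{minus15}.

Following \cite{HLMR}, a Lie algebra is \emph{pluperfect} if it has no non-zero quotient in which all adjoint endomorphisms are semisimple. For analytic groups with such a Lie algebra, and $\mu_p\not\subset K$, that paper realizes some open subgroup. We determine which ones occur over $\Q$.

\begin{Corollary}\label{C}
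A $p$-adic analytic pro-$p$ group has enough inertia if and only if its Lie algebra is pluperfect. Such a group is a quotient of $G^{\rm ta}_\Q$ if and only if it is inertially generated, and it is then a quotient of every $\Gta$. Under \cite[Conjecture 5a]{FM}, no other $p$-adic analytic pro-$p$ group is a quotient of $G^{\rm ta}_\Q$.
\end{Corollary}

\begin{Corollary}\label{D}
For all $K$ and $p$, the following groups are quotients of $\Gta$:
\begin{itemize}
\item[$(1)$] the countably based pro-$p$ groups in which the torsion elements are dense;
\item[$(2)$] the Sylow pro-$p$ subgroups of $\SL_n(R)$ and the kernels of $\SL_n(R)\to\SL_n(R/\m_R^k)$, $k\ge1$, where $R$ is a complete Noetherian local ring with finite residue field of characteristic $p$.
\end{itemize}
\end{Corollary}

We do not settle the Question for groups without enough inertia. Any tame realization of such a group contains an infinite unramified extension of a number field.

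\medskip

We now describe the proof. As in \cite{HLMR}, we lift through finite quotients while following a local plan at each ramified prime. There are two new difficulties.

When $\mu_p\subset K$, local plans do not guarantee a global lift. We therefore also prescribe a class in third homology. It is a form of Kim's arithmetic Chern--Simons invariant \cite{Ki}, which is related to embedding problems in \cite{CKKPY}; see also \cite{SW}. Proposition \ref{central} is a cochain analogue of the cyclic step of \cite{HW}.

Moreover, a layer of $G$ may contain no inertial element, so the primes used to lift through it must be removed again. We replace each of them by many primes with permitted inertia. Our use of free operator groups, and of the pigeonhole principle on primes, goes back to Shafarevich \cite[IX, \S\S5--6]{NSW}; compare \cite{KLR}. The idea of controlling an obstruction through its top multilinear part is Smith's \cite{Sm}, and was applied to the Grunwald problem in \cite{De}. We combine it with the Ne\v set\v ril--R\"odl theorem. For a conjectural framework for restricted inertia in finite groups, see \cite{LS}.

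In \S\ref{s1} we define the class and treat central extensions. In \S\ref{s2} we construct the replacement primes. Theorems \ref{A} and \ref{B} are proved in \S\ref{s3}, the key step being Theorem \ref{finite}. The corollaries and examples are in \S\ref{s4}.

\medskip
\noindent{\bf Notations.}

$\bullet$ Homomorphisms and cochains are continuous, and cochains are normalized. An unramified extension is unramified at all places, finite or not.

$\bullet$ $[a,b]=aba^{-1}b^{-1}$, longer commutators are left-normed, and $C_k(N)$ is the lower central series, with $C_1(N)=N$. We put $[n]=\{1,\dots,n\}$.

$\bullet$ $S$ is a finite set of places containing those above $p$ and $\infty$. The group $G_{L,S}$ is the Galois group of the maximal extension of $L$ unramified outside $S$, and $G_S=G_{K,S}$.

$\bullet$ $\mu=\mu_{p^\infty}$, written additively, and $A'=\Hom(A,\mu)$.

$\bullet$ $G_v\subset G_K$ is a chosen decomposition group. For a prime $v\nmid p$ of norm $q_v$, we denote by $\sigma_v$ a chosen Frobenius lift. We denote by $\tau_v$ a generator of pro-$p$ tame inertia, normalized by a fixed compatible system of roots of unity.

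\section{A local-global principle with prescribed class}\label{s1}

\subsection{Duality}

We must keep track of how a global homomorphism is identified with given local ones. Let $\cG$ be the groupoid whose objects are $*$ and the places in $S$, the arrows between any two objects being a copy of $G_K$. We place $G_v$ at the object $v$ if $v\in S$, and at $*$ otherwise.

Thus a homomorphism $\cG\to E$ is a homomorphism $\rho:G_K\to E$ together with elements $n_v\in E$ for $v\in S$, and its restriction to $G_v$ is $n_v\rho n_v^{-1}$. When $S$ is enlarged we take $n_v=1$ at the new places. A $1$-cocycle of $G_K$ that is a coboundary at each $v\in S$ extends to a cocycle of $\cG$ vanishing on these $G_v$. Twisting by it does not change the restrictions to these $G_v$.

Let $a$ be a $3$-cocycle of $\cG$ with values in $\mu$. A \emph{trivialization} at $v$ is a $2$-cochain $\beta_v$ of $G_v$ with $d\beta_v=a|_{G_v}$, taken modulo coboundaries. If $v\notin S$ and $a|_{G_v}$ is unramified, there is a unique unramified trivialization, which we use unless another is specified. Since $H^3(G_K,\mu)=0$, we can write $a=db$. By reciprocity,
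$$\int(a,\beta):=\sum_v\inv_v(\beta_v-b|_{G_v})$$
does not depend on $b$.

Let $E$ be an extension of $\bar E$ by a finite abelian $p$-group $A$, with cocycle $\varepsilon$. Let $\bar\rho:\cG\to\bar E$ be unramified outside $S$. Lifts $\lambda_v:G_v\to E$ of $\bar\rho|_{G_v}$, for $v\in S$, give cochains $c_v$ with $dc_v=\bar\rho^*\varepsilon|_{G_v}$. Define the \emph{obstruction} by
\begin{equation}\label{obs}
e(h)=\int(\bar\rho^*\varepsilon\cup h,\ c_v\cup h),\qquad h\in H^1(G_S,A').
\end{equation}
By Poitou--Tate duality \cite[VIII, \S6]{NSW}, $e=0$ if and only if $\bar\rho$ has a lift that is unramified outside $S$ and restricts to the $\lambda_v$. Twisting $\lambda_v$ by a cocycle $f_v$ changes $e(h)$ by $\pm\inv_v(f_v\cup h)$. We also need the following case of this duality.

\begin{lemm}\label{kummer}
Let $L\supset\mu_{2p^m}$ be a number field, and $\Sigma$ a finite set of its places containing those above $p$ and $\infty$. For some primes $u\in\Sigma$ not above $p$, let $g_u=\sigma_u^{a_u}\tau_u^{b_u}$. Then $\prod g_u=1$ in $G_{L,\Sigma}^{ab}/p^m$ if and only if there is a character $\chi:G_{L,\Sigma}\to\Z/p^m$ with $\chi(\tau_u)=a_u$ and $\chi(\sigma_u)=-b_u$ that is trivial at the other places of $\Sigma$.
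\end{lemm}

\begin{proof}
The image of $H^1(G_{L,\Sigma},\Z/p^m)$ in the sum of the local groups is its own annihilator. The prescribed character at $u$ pairs with a character $h$ to $h(g_u)$, up to a sign independent of $u$.
\end{proof}

\subsection{Local plans and formal solutions}\label{formal}

Fix a finite nilpotent extension $K'/K$ containing $\mu_{2p}$. Put $\Delta=\Gal(K'/K)$ and $\mu_0=\mu\cap K'$, and assume that $S$ contains the primes ramified in $K'$. A \emph{group over $\Delta$} is a pronilpotent group $E$ with a surjection onto $\Delta$ whose kernel is pro-$p$. All homomorphisms are compatible with the maps to $\Delta$, and the $n_v$ lie in the kernel. Set $E_\infty=E\times_\Delta\Gal(K'(\mu)/K)$. The group $\Gal(K'(\mu)/K')\cong\Z_p$ has no higher cohomology in $\mu$, so
$$H^n(E,\mu_0)\cong H^n(E_\infty,\mu).$$

A \emph{local plan} is a family $\lambda=(\lambda_v:G_v\to E)_{v\in S}$. Consider the pairs $(\theta,\beta)$, where $\theta\in Z^3(E,\mu_0)$ and $\beta_v$ trivializes $\lambda_v^*\theta$ for $v\in S$. Let $H^3(E,\lambda)$ be the group of these pairs modulo the pairs $(d\eta,(\lambda_v^*\eta))$. It can equally be computed with cochains of $E_\infty$ in $\mu$.

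\begin{defi}
A \emph{formal solution} is a character $\xi:H^3(E,\lambda)\to\Q_p/\Z_p$ such that $\xi(0,\beta)=\sum_{v\in S}\inv_v\beta_v$. The set of formal solutions is $X(E,\lambda)$.
\end{defi}

As $H^3(G_v,\mu)=0$ for all $v$, this set is empty or a torsor under $\Omega(E):=\Hom(H^3(E,\mu_0),\Q_p/\Z_p)$. Both $X$ and $\Omega$ are covariant in $E$.

Now let $E$ be finite. Fix $m$ with $p^m\mu_0=0$, and a power $Q\ge p^{3m}$ of $p$. A homomorphism $G_v\to E$ is \emph{of Scholz type} if $v\nmid p$ splits completely in $K'(\mu_Q)$, and $\tau_v^{p^m}$ and the chosen $\sigma_v$ map to $1$. The choice of $\sigma_v$ is part of the data. Such a homomorphism factors as
$$G_v\to\Z/p^{3m}\to\Z/p^{2m}\to\Z/p^m\to E,\qquad \tau_v\mapsto1,\quad\sigma_v\mapsto0.$$
Each of the two middle maps kills $H^2(-,\mu_0)$ and $H^3(-,\mu_0)$. So every $\theta\in Z^3(E,\mu_0)$ can be trivialized on $\Z/p^{2m}$, and this gives a \emph{canonical trivialization} on $G_v$, independent of choices and of $Q$.

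\begin{defi}
A \emph{solution} of $\lambda$ is a homomorphism $\rho:\cG\to E$ that restricts to $\lambda_v$ for $v\in S$, and is unramified or of Scholz type at each $v\notin S$. Its ramified primes outside $S$ are called \emph{auxiliary}. Its \emph{class} $[\rho]\in X(E,\lambda)$ is
$$[\rho](\theta,\beta)=\int(\rho^*\theta,\beta),$$
with canonical trivializations at the auxiliary primes. It is \emph{proper} if $G_K\to E_\infty$ is onto.
\end{defi}

The class is functorial in $E$. We use the next two observations without further mention.

\begin{rema}
(1) Adding an unramified or Scholz type homomorphism to the plan leaves $X(E,\lambda)$ unchanged, by means of the unramified or canonical trivialization. This respects classes of solutions whatever $n_v$ is, since these trivializations can be constructed on the two objects $*$ and $v$ at once. So we may move auxiliary primes into $S$, and then increase $Q$.

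(2) Suppose that a proper solution is given for a quotient of $E$. By Chebotarev's theorem we can add to $\lambda$ unramified local lifts of it that generate the Frattini quotient of the pronilpotent group $E_\infty$. Every solution of the enlarged plan is then proper.
\end{rema}

\subsection{The central embedding problem}

Let $E$ be finite, let $Z\subset\ker(E\to\Delta)$ be central of order $p$, and put $\bar E=E/Z$. Choose $c:E\to Z$ with $c(1)=0$ and $c(gz)=c(g)+z$. Then $\varepsilon=-dc$ is an extension cocycle on $\bar E$.

Let $H_Z\subset H^3(E,\mu_0)$ be the kernel of restriction to $Z$. In the Hochschild--Serre spectral sequence we have $H^2(Z,\mu)=0$, and $d_2$ on $H^2(\bar E_\infty,Z')$ is $\pm\cup\varepsilon$. Hence each class of $H_Z$ is represented on $E_\infty$ by a cocycle
\begin{equation}\label{theta}
\theta=\alpha\cup c+\kappa,\qquad \alpha\in Z^2(\bar E_\infty,Z'),\quad\kappa\in C^3(\bar E_\infty,\mu).
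\end{equation}
The class is inflated from $\bar E$ if $\alpha$ is a coboundary.

Fix such representatives, for all $Z$ and all classes. For $Q$ large, $\alpha$ and $\kappa$ factor through $\bar E\times_\Delta\Gal(K'(\mu_Q)/K)$. Then $\theta$ pulls back to $0$ under a Scholz type homomorphism with image in $Z$. For $Q$ still larger, its canonical trivialization is $0$ as well. Indeed, it is pulled back from one of finitely many $2$-cocycles of $\Z/p^{2m}$, and these die on $\Z/Q$ because $H^2(\Z_p,\mu)=0$. We then call $Q$ \emph{large for $E$}.

\begin{lemm}\label{variation}
Let $Q$ be large for $E$, and let $\rho$ be a solution whose auxiliary primes have inertia in $Z$.
\begin{itemize}
\item[$(i)$] If $\rho\chi$ is another solution, with $\chi:\cG\to Z$, then $[\rho\chi]-[\rho]$ takes the value $\int(\alpha\cup\chi,0)$ on the class of \eqref{theta}. Here the trivialization $0$ is used at $S$ and at the auxiliary primes of both solutions.
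\item[$(ii)$] By changing $\sigma_v$ at one auxiliary prime, one can add to $[\rho]$ any element of $\Omega(E)$ that vanishes on $H_Z$.
\end{itemize}
\end{lemm}

\begin{proof}
Part $(i)$ follows from $(\rho\chi)^*\theta-\rho^*\theta=\alpha\cup\chi$. In $(ii)$, the change depends only on the restriction of a class to $H^3(Z,\mu_0)\cong\Z/p$. That group is generated by the cup product of the isomorphism $t:Z\to\Z/p$, $\rho(\tau_v)\mapsto1$, with its Bockstein. The canonical trivialization of this generator is $\pm t\cup t_1$, where $t_1$ is the second $p$-adic digit of the map $G_v\to\Z/p^2$ with $\tau_v\mapsto1$, $\sigma_v\mapsto0$. Replacing $\sigma_v$ by $\sigma_v\tau_v^p$ changes $t_1$ by a non-zero unramified character. Its cup product with $t$ has non-zero invariant.
\end{proof}

\begin{prop}\label{central}
Let $\bar\rho$ be a proper solution for $\bar E$, unramified outside $S$, and let $\xi\in X(E,\lambda)$ lie above $[\bar\rho]$. Then $\bar\rho$ lifts to a solution of class $\xi$.
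\end{prop}

\begin{proof}
Take $Q$ large for $E$, and put $H=\ker(G_K\to\bar E_\infty)$.

We first find some lift. If $h$ is inflated from $\bar E_\infty$, the pair in \eqref{obs} comes from an element of $H^3(\bar E,\lambda)$ that dies in $H^3(E,\lambda)$. Since $[\bar\rho]$ lifts to $\xi$, we get $e(h)=0$. By inflation-restriction, $e$ is therefore evaluation at some $g\in H$. Choose $v\notin S$ with Frobenius close to $g$. For a suitable image of $\tau_v$ in $Z$, the obstruction for $S\cup\{v\}$ vanishes on $H^1(G_S,Z')$. For a suitable image of $\sigma_v$ in $Z$, it vanishes altogether. If the resulting lift $\rho$ is ramified at $v$, choose a new $\sigma_v$ in its kernel. Then $\rho$ is a solution, and $\xi-[\rho]$ vanishes on the classes inflated from $\bar E$.

Consider the group of characters $\chi:\cG\to Z$ that vanish on $G_u$ for $u\in S$, and ramify only at primes split in $K'(\mu_Q)$ and in the field cut out by $\bar\rho$. Each $\rho\chi$ is a solution, for suitable Frobenius lifts. We claim that if $\alpha$ is not a coboundary on $\bar E_\infty$, then $\int(\alpha\cup\chi,0)\ne0$ for some $\chi$.

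Suppose that $\alpha$ is non-trivial in $H^2(G_u,Z')$ for some $u\in S$. Let $\chi$ be the coboundary of a non-zero $0$-cochain supported at the object $u$. The integral is a non-zero multiple of $\inv_u\alpha$.

Otherwise $\alpha=df$ on $\cG$, by the Hasse principle for the Brauer group, and $f|_H$ is a homomorphism. Let $S'\supset S$ contain the primes at which $f$ is ramified. If $f$ agreed on $H$ with a cocycle $h$, then $f-h$ would descend to $\bar E_\infty$ and have coboundary $\alpha$. So there is $g\in H$ with $f(g)\neq0$ on which all of $H^1(G_{S'},Z')$ vanishes. Choose $v$ with Frobenius close to $g$. By duality there is $\chi$ ramified exactly at $v$ and trivial at $S'$. The integral is $-\inv_v(f\cup\chi)\ne0$. This proves the claim.

The expression in Lemma \ref{variation}$(i)$ is additive in $\chi$. By the claim, we can make $\xi-[\rho\chi]$ vanish on $H_Z$. We can also ensure that $\rho\chi$ has an auxiliary prime, because infinitely many primes can ramify in the characters $\chi$ while $H_Z$ is finite. Now apply Lemma \ref{variation}$(ii)$.
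\end{proof}

\section{Parallel primes}\label{s2}

In this section $E$ is finite and $Q$ is large for $E$. We are given a solution $\rho$ with a single auxiliary prime $v$, such that $z=\rho(\tau_v)$ is central of order $p$. Let $L$ be generated by $\mu_Q$ and the field cut out by $\rho$ modulo $\langle z\rangle$. Then $v$ splits completely in $L$. Put $\Gamma=\Gal(L/K)$ and $\Lambda=(\Z/p^m)[\Gamma]$. We enlarge $S$, avoiding $v$, so that the ring of $S$-integers of $L$ is principal.

\subsection{Moving an auxiliary prime}

\begin{defi}
Let $T$ be a finite set of primes outside $S\cup\{v\}$, split in $L$, with chosen Frobenius lifts. We call $T$ \emph{parallel to $v$} if for each $w\in T$ there is a cocycle $\chi_w:\cG\to\Lambda$, unramified outside $S\cup\{v,w\}$, such that
$$\chi_w(\tau_w)=1,\qquad\chi_w(\tau_v)=-1,\qquad\chi_w|_{G_u}=0\ \ (u\in S),\qquad\chi_w(\sigma_u)=0\ \ (u\in T\cup\{v\}).$$
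\end{defi}

By Shapiro's lemma and Lemma \ref{kummer}, this means that
\begin{equation}\label{par}
\sigma_w=\sigma_v\quad\text{in }G^{ab}_{L,S\cup\{v\}\cup T}/p^m\qquad\text{for all }w\in T.
\end{equation}
In particular $\rho(G_w)=1$.

\begin{lemm}\label{move}
We can replace $(\rho,v)$ by another such pair, with the same $z$, the same class and the same reduction modulo $\langle z\rangle$, so that the following holds. One can successively choose primes $w_1,w_2,\dots$ such that each $\{w_1,\dots,w_n\}$ is parallel to $v$ and $[z^{\chi_{w_n}}\rho]=[\rho]$. At the $n$th step one may require $\sigma_{w_n}=\psi\sigma_v$ on any given finite extension of $K$. Here $\psi$ is any product of commutators, of length at least $2$, of conjugates of $\tau_{w_1},\dots,\tau_{w_{n-1}}$, and of inverses of such commutators.
\end{lemm}

\begin{proof}
Let $O\subset G_L$ be the open set of elements congruent to $\sigma_v$ in $G^{ab}_{L,S\cup\{v\}}/p^m$. Let $w\notin S\cup\{v\}$ have Frobenius in $O$. Lemma \ref{kummer} gives a cocycle $\chi_{w,v}$ as in the definition for $T=\{w\}$, except that its value at $\sigma_w$ is unknown. Its restriction to $G_L$ is unique, since the $S$-class group of $L$ is trivial. The twist $\rho_w=z^{\chi_{w,v}}\rho$ has $w$ as its only auxiliary prime.

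Each $\alpha$ in \eqref{theta} is a cocycle of the finite groupoid $\cG/G_L$. On that groupoid it becomes a coboundary $d\varphi$ in the coinduced module $\Hom(\Lambda,\mu_p)$. So the integrand in Lemma \ref{variation}$(i)$ is $d(\varphi\cup\chi_{w,v})$. The cochain $\varphi\cup\chi_{w,v}$ vanishes on $G_u$ for $u\in S\cup\{v,w\}$ and is unramified elsewhere, so the integral is $0$. By Lemma \ref{variation}$(ii)$ we can choose $\sigma_w$ with $[\rho_w]=[\rho]$. Call $\chi_{w,v}(\sigma_w)\in\Lambda$ the \emph{type} of $w$.

There are a type and a non-empty open $O'\subset O$ such that each non-empty open subset of $O'$ contains $\sigma_w$ for infinitely many $w$ of that type. Otherwise we could exclude the finitely many types one after another, against Chebotarev's theorem. Take $v'$ of this type with $\sigma_{v'}\in O'$, and a finite Galois extension $L^*/K$ with $G_{L^*}\sigma_{v'}\subset O'$. The new pair is $(\rho_{v'},v')$.

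Suppose that $w_1,\dots,w_{n-1}$ have been chosen, unramified in $L^*$. Then $\psi\sigma_{v'}\in O'$. Choose $w=w_n$ of the same type, unramified in $L^*$, with $\sigma_w$ very close to $\psi\sigma_{v'}$. Put $\chi_w=\chi_{w,v}-\chi_{v',v}$, so that $z^{\chi_w}\rho_{v'}=\rho_w$. Since $\psi\in[G_L,G_L]$, we have $\sigma_w=\sigma_{v'}$ in $G_{L,\Sigma}^{ab}/p^m$, where $\Sigma=S\cup\{v,v',w_1,\dots,w_{n-1}\}$. This gives $\chi_{w_i}(\sigma_w)=0$ for $i<n$. It also gives $\chi_w(\sigma_w)=0$, as the types agree. Finally, by uniqueness, $\chi_w$ agrees on $G_L$ with the cocycle that Lemma \ref{kummer} provides for $w$, $v'$ and $\Sigma$. So it vanishes at $\sigma_{v'}$ and at the earlier $\sigma_{w_i}$.
\end{proof}

For the rest of the section we assume that this replacement has been made.

\subsection{Free operator groups}

We use the following case of the theorem of Ne\v set\v ril--R\"odl \cite{NR} and Abramson--Harrington \cite{AH} that finite ordered relational structures form a Ramsey class. It follows by applying that theorem once for each size up to $k$.

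\begin{theo}\label{ramsey}
Let $\mathcal B$ be a finite linearly ordered set, some of whose subsets of size $>k$ carry a label. Fix a finite set of colours. There is a finite linearly ordered set $\mathcal C$, labelled in the same way, with the following property. For every colouring of its subsets of size $\le k$, it contains an induced ordered copy of $\mathcal B$ on which the colour of a subset depends only on its size.
\end{theo}

For a finite set $I$, let $F_k(I)$ be the free group of exponent $p^m$ and class at most $k$ on the letters ${}^\gamma x_i$, for $\gamma\in\Gamma$ and $i\in I$. The group $\Gamma$ acts on it.

\begin{defi}
A \emph{$k$-system} of width $r$ on $[n]$ consists of:
\begin{itemize}
\item distinct primes $w(i,t)$, $(i,t)\in[n]\times[r]$, forming a set $T$ parallel to $v$;
\item a homomorphism $\phi:\cG\to F_k([n])\rtimes\Gamma$ over $\Gamma$, unramified outside $S\cup T$, with $\phi(G_u)\subset\Gamma$ for $u\in S\cup\{v\}$, and with $\phi(\tau_w)=x_i$, $\phi(\sigma_w)=1$ for $w=w(i,t)$.
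\end{itemize}
\end{defi}

We write $T_i$ for the set of the $w(i,t)$, and $T_J=\bigcup_{i\in J}T_i$. A system can be \emph{restricted} to a subset of $[n]$ by killing the other letters. Blocks of indices of equal size can be \emph{merged} by identifying their letters.

To construct systems by induction on $k$, we must control Frobenius elements at depth greater than $k$. Fix an integer $\nu$, and lifts to $G_K$ of the elements of $\Gamma$. A \emph{symbol} of length $l$ attached to $w(j,t)$ is a formal expression
$$[{}^{\gamma_1}\tau_{w(i_1,t_1)},\dots,{}^{\gamma_l}\tau_{w(i_l,t_l)}]^{\pm1},\qquad i_1<\dots<i_l<j.$$
Its \emph{support} is $\{i_1,\dots,i_l,j\}$. A \emph{pattern} is a finite list of symbols. We view it as a labelling of their supports.

Let $L_{<j}$ be the maximal Galois extension of $L$ unramified outside $S\cup\{v\}\cup T_{[j-1]}$ whose group has exponent dividing $p^{2m}$ and derived length at most $\nu+1$. It is finite and Galois over $K$. A system \emph{follows} a pattern if, for each $j$ and $w\in T_j$, the element $\sigma_w\sigma_v^{-1}$ acts on $L_{<j}$ as the product, in some order, of the symbols attached to $w$.

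\begin{prop}\label{systems}
For $1\le k\le\nu$ there is $r_k\ge1$ with the following property. For every $n$, every pattern of width $r_k$ on $[n]$ whose symbols have length $>k$ is followed by some $k$-system.
\end{prop}

For $k=1$ take $r_1=p^m$. Choose the primes by Lemma \ref{move}, and let $\phi$ be given by the cocycle $\sum_i\sum_{w\in T_i}\chi_wx_i$. It vanishes on $G_v$ because $|T_i|=p^m$. From now on $k\ge2$.

\subsubsection{The obstruction}
Consider a $(k-1)$-system following a pattern whose symbols have length $\ge k$. Put $A=C_k(F_k([n]))$, written additively. The commuting idempotents $\epsilon_i$ that kill the letters of index $i$ give a decomposition
$$A=\bigoplus_{1\le|J|\le k}A_J.$$
Here $A_J$ is generated by the $k$-fold commutators of letters whose set of indices is $J$. The order on $J$ identifies $A_J$ with $A_{[|J|]}$.

Put $\Sigma=S\cup\{v\}\cup T$. Let $e$ be the obstruction \eqref{obs}, on $H^1(G_\Sigma,A')$, to lifting our system to a $k$-system. Let $e_0$ be its restriction to $H^1(G_{S\cup\{v\}},A')$.

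Since $\mu_{p^m}\subset L$ and the $S$-class group of $L$ is trivial, $H^2(G_{L,\Sigma},A)$ injects into the sum of the local groups. So $\phi|_{G_L}$ has a lift $f:G_{L,\Sigma}\to F_k([n])$. Set
$$e_w=f(\sigma_w\sigma_v^{-1})\in A\qquad(w\in T).$$
By \eqref{par}, this does not depend on $f$.

The group $H^1(G_\Sigma,A')$ is generated by $H^1(G_{S\cup\{v\}},A')$ and the classes $\chi_wa'$, for $a'\in A'$. The class $\chi_wa'$ is the corestriction of a character of $G_L$. That character is trivial at all places above $\Sigma$ except the chosen ones above $w$ and $v$, and it kills $\sigma_w$ and $\sigma_v$. Computing over $L$ with $f$ gives $e(\chi_wa')=\pm a'(e_w)$. Therefore \emph{the system lifts if and only if $e_0=0$ and $e_w=0$ for all $w\in T$.}

The elements $e_0$ and $e_w$ are compatible with restricting and merging. Write $e_{0,J}$ and $e_{w,J}$ for their components.

\begin{lemm}\label{multi}
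Let $|J|=k+1$, $i\in J$, $w\in T_i$ and $J'=J\setminus\{i\}$. Then $e_{w,J'}$ is a sum of contributions, one for each symbol of support $J$ that is attached to $w$ or has an entry at $w$. A contribution is the sign of the symbol times an element of $A_{J'}\cong A_{[k]}$ depending only on $\gamma_1,\dots,\gamma_k$ and the position of $i$ in $J$. If $J=\{i_1<\dots<i_k<j\}$, this element is
\begin{itemize}
\item $[{}^{\gamma_1}x_{i_1},\dots,{}^{\gamma_k}x_{i_k}]$ when $i=j$;
\item a unit multiple of ${}^{\gamma_1^{-1}}[x_j,{}^{\gamma_k}x_{i_k},\dots,{}^{\gamma_2}x_{i_2}]$ when $i=i_1$.
\end{itemize}
\end{lemm}

\begin{proof}
Let $P$ be the largest quotient of $F_k(J')$ in which, for each $s\in J'$, the normal closure $W_s$ of the letters of index $s$ is abelian. The $A_{J''}$ with $J''\subsetneq J'$ die in $P$.

We check that $A_{J'}$ injects into $P$. Let $R_l$ be generated by the iterated commutators of at least $l$ letters or inverse letters in which some index is repeated. Then $P=F_k(J')/R_2$ and $R_{k+1}=1$. Such a commutator of weight at most $k$ omits an index. So $\prod_{s\in J'}(1-\epsilon_s)$ kills the abelian group $R_l/R_{l+1}$, while it fixes $A_{J'}$. Hence $A_{J'}\cap R_l\subset R_{l+1}$ for all $l\ge2$, as required.

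Lifting the system restricted to $J'$ over $L$ gives $f:G_{L,S\cup\{v\}\cup T_{J'}}\to P$. We must compute $f(\sigma_w\sigma_v^{-1})$. The map $f$ sends inertia above $T_s$ into $W_s$. It sends all $G_K$-conjugates of $\sigma_u$, for $u\in T_J\cup\{v\}$, into the centre. If $i=j$, then $f$ factors through $\Gal(L_{<j}/L)$ and kills the symbols attached to $w$ whose support is not $J$. This gives the first formula.

Suppose that $i<j$. We twist away the ramification at $T_j$. Let $L_1/L$ be the field cut out by the action on $W_j$. The primes above $T_j$ and $T_i$ split completely in it. Put
$$V=G^{ab}_{L_1,\,S\cup\{v\}\cup T_{J\setminus\{j\}}}/p^m.$$
The corresponding field lies in $L_{<j}$. So for $w'\in T_j$ and $\gamma\in\Gamma$, the element ${}^\gamma\sigma_{w'}-{}^\gamma\sigma_v$ of $V$ is the sum of the $\gamma$-conjugates of the symbols of support $J$ attached to $w'$. Each of these has exactly one entry that is an inertia element $\tau$ above $T_i$. It thus equals $D\tau$, where $D\in\Z[\Gal(L_1/L)]$ is its Fox derivative with respect to that entry. Note that $D$ lies in the $(k-1)$st power of the augmentation ideal.

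Apply Lemma \ref{kummer} over $L_1$ to this relation, adjoining the place of ${}^\gamma\sigma_{w'}$, and then apply Shapiro's lemma. We obtain a cocycle of $G_L$ in $(\Z/p^m)[\Gal(L_1/L)]$ with the following properties.
\begin{itemize}
\item It takes the value $1$ at the normalized inertia generator $\tau'$ of the prime $\gamma w'$, and is unramified at the other primes outside $S\cup\{v\}\cup T_{J'\setminus\{j\}}$.
\item It is locally a coboundary above $S\cup T_{J'\setminus\{j\}}$.
\item It vanishes at all conjugates of $\sigma_v$. (Here we use $p^{2m}\mid q_v-1$, since $v$ may ramify in $L_1$.)
\item Each term $D\tau$ contributes $-\bar D$ to its value at the Frobenius element belonging to $\tau$, where the bar is induced by $g\mapsto g^{-1}$.
\end{itemize}
Map this cocycle to $W_j$ by $1\mapsto f(\tau')$, and let $a$ be the sum over all $w'$ and $\gamma$. Then $f_1=a^{-1}f$ is unramified at $T_j$, and has the properties of $f$ with $J\setminus\{j\}$ in place of $J$.

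The value $a(\sigma_w)$ is a sum of terms $-\bar Df(\tau')$, one for each symbol of support $J$ with an entry ${}^{\gamma_s}\tau_w$; the relevant $\gamma$ is $\gamma_s^{-1}$. These terms lie in $C_k(P)$, so they depend only on the images of the entries and of $\tau'$ in $P^{ab}$. They therefore have the stated form. For $s=1$ and remaining entries $g_2,\dots,g_k$, we have $D=(1-g_k)\cdots(1-g_2)$, which gives the second formula. The unit comes from the normalization of $\tau'$.

It remains to see that $f_1(\sigma_w)=f_1(\sigma_v)$. Twist away the other indices greater than $i$ in the same way, from the top down. No symbol intervenes, since supports have at least $k+1$ elements. So the images of $\sigma_w$ and $\sigma_v$ do not change. Once all remaining indices are less than $i$, the map factors through $\Gal(L_{<i}/L)$ and kills all symbols attached to $w$.
\end{proof}

\subsubsection{Proof of Proposition \ref{systems}}
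Choose a power $M>2k$ of $p$ such that $p^m$ divides $\binom Ma$ for $1\le a\le k$. Put $r_k=Mr_{k-1}$. We view the given pattern $\mathcal B$ as a pattern of width $r_{k-1}$ on $[nM]$, divided into $n$ consecutive blocks of size $M$. We seek a $(k-1)$-system on $[nM]$ that lifts after each block is merged.

In a $(k-1)$-system of width $r_{k-1}$, define the \emph{colour} of a set $J$ of at most $k$ indices to be the collection
$$e_{0,J},\qquad e_{w,J},\qquad e_{w,J\setminus\{i\}}\qquad(i\in J,\ w\in T_i),$$
transported to $[|J|]$. The set of colours is finite and does not depend on the system. Each component of $e_0$ or $e_w$ is either part of a colour or covered by Lemma \ref{multi}.

Suppose that the colour on $[nM]$ is a function $\kappa$ of the size alone, and merge the blocks. The number of sets meeting the blocks in given numbers of elements is a product of binomial coefficients $\binom Ma$. Hence $e_0$ becomes $0$. For the same reason, the coloured components of $e_w$ that involve a block other than that of $w$ add up to $0$. The remaining coloured components add up to an element $e'_w\in A_{\{b\}}$, where $b$ is the block of $w$. The $e'_w$ are determined by $\kappa$. The same count shows that their sum over the primes of a block is $0$.

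We cancel the $e'_w$ by adding symbols of length $k$ supported inside each block. There are two moves.
\begin{itemize}
\item Let $w,w'$ have indices outside the first $k$ of the block. Attach to $w$ a symbol with entries at the first $k$ indices, and attach its inverse to $w'$.
\item Let $w,w'$ have indices outside the last $k$ of the block. Attach to a prime of the last index two symbols of opposite signs. Their first entries are ${}^{\gamma_1}\tau_w$ and ${}^{\gamma_1}\tau_{w'}$. Their other entries are equal, and lie at the $k-1$ indices before the last.
\end{itemize}
By Lemma \ref{multi}, after merging, either move adds some $y\in A_{\{b\}}$ to $e_w$, adds $-y$ to $e_{w'}$, and has no net effect at the other primes. For either move the possible $y$ generate $A_{\{b\}}$. As $M>2k$, the two ranges of indices overlap. So some list of moves contributes exactly $-e'_w$ at every $w$. Let $\mathcal B_\kappa$ be $\mathcal B$ with these symbols added.

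Apply Theorem \ref{ramsey} to the disjoint union of all the $\mathcal B_\kappa$. We get a pattern $\mathcal C$ with symbols of length $\ge k$. By induction it is followed by a $(k-1)$-system, which colours $\mathcal C$. On some copy of the disjoint union, the colour is a function $\kappa$ of the size. Restrict to the copy of this particular $\mathcal B_\kappa$, and merge its blocks. Then $e_0$ and all $e_w$ vanish, so we obtain a $k$-system on $[n]$.

This system follows $\mathcal B$. Indeed, any other symbol attached to a prime of block $b$ has an entry in block $b$ or outside the copy, so it acts trivially on the new field $L_{<b}$. \qed

\subsection{Removing a prime}

\begin{coro}\label{remove}
Let $N\subset\ker(E\to\Delta)$ be normal in $E$, of exponent dividing $p^m$ and class at most $k$, where $k\geq2$. Let $Y$ be a generating set of $N$ stable under conjugation by $E$. If $z\in C_k(N)$, there is a solution congruent to $\rho$ modulo $N$ that sends $\tau_w$ into $Y$ for every auxiliary prime $w$.
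\end{coro}

\begin{proof}
Write $z=\prod_{i=1}^n[a_i,y_i]$ with $a_i\in C_{k-1}(N)$ and $y_i\in Y$. Take a $k$-system on $[n]$, using the empty pattern. The group $\Gamma$ acts on $N$, and $x_i\mapsto y_i$ turns $\phi$ into a cocycle with values in $N$. Twist $\rho$ by it. The new auxiliary primes are the $w\in T_i$, with $\tau_w\mapsto y_i$ and $\sigma_w\mapsto1$.

Pick $w_i\in T_i$ and twist again, by the cocycle $\prod_i[a_i,y_i]^{\chi_{w_i}}$ with values in $C_k(N)$. Now $v$ is unramified, and $\tau_{w_i}$ maps to $a_iy_ia_i^{-1}\in Y$. Nothing else changes at $S\cup T$.
\end{proof}

\section{Realization of pro-$p$ groups}\label{s3}

\subsection{The finite embedding problem}

\begin{theo}\label{finite}
Let $E$ be a finite group over $\Delta$ with a local plan $\lambda$. Let $N\subset\ker(E\to\Delta)$ be normal in $E$, of exponent dividing $p^m$, and generated by a set $Y$ stable under conjugation by $E$. Let $\bar\rho$ be a proper solution for $E/N$, unramified outside $S$, and let $\xi\in X(E,\lambda)$ lie above $[\bar\rho]$. Then, for any $Q$, $\bar\rho$ lifts to a proper solution $\rho$ of class $\xi$ such that $\rho(\tau_w)\in Y$ for every auxiliary prime $w$.
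\end{theo}

\begin{proof}
Call an auxiliary prime $w$ \emph{good} if $\rho(\tau_w)\in Y$. Call a lift good if all its auxiliary primes are good. We enlarge the plan so that all its solutions are proper, and take $Q$ large for $E$ and its quotients.

For $B\subset N$ normal in $E$, put $\m B=B^p[B,E]$. Say that $(E,N)$ has \emph{level} at most $(k,j)$ if $C_{k+1}(N)=1$ and $\m^jC_k(N)=1$. Since $E$ is nilpotent, every pair has a level. With $m$ fixed, we argue by lexicographic induction on $(k,j)$, for all data at once. The case $N=1$ is trivial, so let $k,j\ge1$. Each step below is proved for all pairs of level at most $(k,j)$ before it is used.

\smallskip
$\bullet$ \emph{Step 1: first lifts.} The group $A=\m^{j-1}C_k(N)$ is central and killed by $p$, and $(E/A,N/A)$ has smaller level. Apply the induction hypothesis, and lift the images of the $\tau_w$ to $Y$. Then apply Proposition \ref{central} along a composition series of $A$. We obtain a lift of class $\xi$ whose auxiliary primes are good or have inertia in $A$.

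If $k\ge2$, Corollary \ref{remove} removes the latter primes one at a time. So for $k\geq2$ a good lift exists, though its class is not yet controlled.

\smallskip
$\bullet$ \emph{Step 2: a filtration of $\Omega(E)$.} Take the free group of exponent $p^m$ and class at most $k$ on letters ${}^gx_i$, where $i\in I$ and $g$ runs over the maximal $p$-quotient of $E/C_k(N)$. Let $F(I)$ be its quotient by $\m^jC_k$, and put $E(I)=F(I)\rtimes E$. The pair $(E(I),F(I))$ has level at most $(k,j)$. We view $\lambda$ as a plan in $E(I)$ through $E\subset E(I)$. Every map $I\to Y$ extends to a retraction $\pi:E(I)\to E$; we call these \emph{substitutions}.

The idempotents $\epsilon_i$ give $\Omega(E(I))=\bigoplus_{J\subset I}\Omega_J$. Here $\Omega_J$ is the part of $\Omega(E(J))$ killed by all $\epsilon_i$ with $i\in J$. It is a finite group killed by $p^m$, and it depends only on $|J|$. If $\tilde\rho$ is a solution for $E(I)$ lifting $\rho$, we write
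$$[\tilde\rho]=[\rho]+\sum_{J\ne\emptyset}\omega_J(\tilde\rho),\qquad\omega_J(\tilde\rho)\in\Omega_J.$$
Let $\Omega^r\subset\Omega(E)$ be generated by the images of the $\Omega_J$ with $|J|\ge r$ under all substitutions.

We claim that $\Omega^r=0$ for large $r$. Let $\pi$ be a substitution on $E(J)$. For $J'\subset J$, let $\pi_{J'}$ first kill the indices outside $J'$ and then apply $\pi$. For $\omega\in\Omega_J$ we have
$$\pi_*\omega=\sum_{J'\subset J}(-1)^{|J\setminus J'|}(\pi_{J'})_*\omega.$$
Write $u\in E(J)^3$ as $u_1\cdots u_sg$, where $g\in E^3$ and $u_a\in F(\{i_a\})^3$. In $(\Z/p^m)[E^3]$ we have
$$\pi_{J'}(u)=\prod_a\bigl(1+1_{J'}(i_a)(\pi(u_a)-1)\bigr)\,g.$$
The alternating sum over $J'$ retains only the monomials involving every index. These lie in $\mathfrak a^{|J|}g$, where $\mathfrak a$ is the augmentation ideal of $(\Z/p^m)[N^3]$. As $\mathfrak a$ is nilpotent, the alternating sum of the $\pi_{J'}^*$ kills every $3$-cochain when $|J|$ is large. The claim follows.

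\smallskip
$\bullet$ \emph{Step 3: there is a good lift with class in $\xi+\Omega^2$.} Start with the lift $\rho$ of class $\xi$ from Step 1. Let $v$ be an auxiliary prime with $z=\rho(\tau_v)\in A$, and move the others into $S$. It suffices to replace $v$ by good primes while changing the class only by an element of $\Omega^2$.

For every $n$ there is a solution $\tilde\rho$ for $E([n])$ lifting $\rho$ with the following local behaviour. The element $\tilde\rho(\tau_v)$ is conjugate to $(x_1\cdots x_n)^{-1}z$, and at every other auxiliary prime $w$ the element $\tilde\rho(\tau_w)$ is conjugate to some $x_i$. If $k=1$, apply Lemma \ref{move} and take $\tilde\rho=(\prod_ix_i^{\chi_{w_i}})\rho$. If $k\ge2$, apply Step 1 to $(E([n]),F([n]))$, with $v$ added to the plan. The local homomorphism prescribed at $v$ is of Scholz type, so the image of $[\rho]$ under $E\subset E([n])$ is a formal solution, as Step 1 requires.

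Write $z=y_1\cdots y_s$ with $y_i\in Y$. For $n$ large, $s$ of the components $\omega_{\{i\}}(\tilde\rho)$ are equal. After killing the other indices, we may assume that $n=s$ and that these components are all equal. Let $\pi$ be the substitution $x_i\mapsto y_i$. Then $\pi\tilde\rho$ is unramified at $v$, its new auxiliary primes are good, and
$$[\pi\tilde\rho]\equiv[\rho]+\sum_i\pi_*\omega_{\{i\}}(\tilde\rho)\pmod{\Omega^2}.$$

If $k\ge2$, then $z\in[N,N]$. Writing $y^{-1}=y^{p^m-1}$, we can choose the word $y_1\cdots y_s$ so that the number of occurrences of each element of $Y$ is divisible by $p^m$. The sum then vanishes.

If $k=1$, compare $\tilde\rho$ with $\tilde\rho'=(x_1\cdots x_s)^{\chi_{w_1}}\rho$. The two have the same components $\omega_{\{i\}}$, so $[\pi\tilde\rho]\equiv[\pi\tilde\rho']$ modulo $\Omega^2$. But $\pi\tilde\rho'=z^{\chi_{w_1}}\rho$ has class $[\rho]$, by Lemma \ref{move}.

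\smallskip
$\bullet$ \emph{Step 4: from $\Omega^r$ to $\Omega^{r+1}$, for $r\ge2$.} Let $\rho$ be a good lift, $\omega\in\Omega_{[r]}$, and $\pi:x_a\mapsto y_a$ a substitution on $E([r])$. We construct a good lift of class $[\rho]+\pi_*\omega$ modulo $\Omega^{r+1}$. By Steps 2 and 3, this will finish the proof.

Let $\mathcal C=[n]$ be an ordered set, some of whose $r$-subsets are marked. We claim that $\rho$ lifts to a solution $\tilde\rho$ for $E([n])$ with the following two properties. The inertia generators at its new auxiliary primes map to conjugates of the $x_i$. For $|J|=r$,
\begin{equation}\label{marked}
\omega_J(\tilde\rho)=\begin{cases}\omega+\delta_J&\text{if $J$ is marked,}\\ \delta_J&\text{otherwise,}\end{cases}
\end{equation}
where every substitution maps $\delta_J$ into $\Omega^{r+1}$.

We add the indices one at a time. Let $W$ be the kernel of $E([i])\to E([i-1])$. It is generated by the conjugates of $x_i$, and $(E([i]),W)$ has level at most $(k,j)$. Apply Step 3 to this pair. The target is the class obtained so far, plus a copy of $\omega$ in $\Omega_J$ for each marked $J$ with $\max J=i$.

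The target is reached up to a sum of elements $\pi'_*\omega'$. Here $\omega'$ lies in a component of index set $J'$, with $|J'|\ge2$, for the construction of Step 2 applied to $(E([i]),W)$. The substitution $\pi'$ has the form $x'_a\mapsto{}^{g_a}x_i$ for $a\in J'$. It factors through $E([i]\sqcup J')$, by $x'_a\mapsto{}^{g_a}x_a$ followed by the folding $x_a\mapsto x_i$. The first map is defined because $C_k(W)$ centralizes $F([i]\sqcup J')$, and it commutes with the $\epsilon_a$ for $a\in J'$. The folding commutes with $\epsilon_1,\dots,\epsilon_{i-1}$.

So the $J$-component of $\pi'_*\omega'$ vanishes unless $i\in J$. If $i\in J$, it is the folding of a sum of elements of groups $\Omega_{J''}$ with $J''\supset(J\setminus\{i\})\sqcup J'$. As $|J''|\ge|J|+1$, the claim follows.

Now let $\mathcal B$ consist of $r$ consecutive blocks of size $M$, where $p^m\mid\binom Ma$ for $1\le a<r$. Mark a single subset, meeting each block once. Take $\mathcal C$ from Theorem \ref{ramsey}, where sets $J$ of size less than $r$ are to be coloured by elements of $\Omega_J$. Construct $\tilde\rho$, and colour $J$ by $\omega_J(\tilde\rho)$. Choose a copy of $\mathcal B$ on which the colour depends only on the size. Kill the indices outside it, and substitute $y_a$ for all letters $x_i$ of the $a$th block.

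The result is a good lift. The components with $0<|J|<r$ contribute $0$ to its class, by the choice of $M$. Those with $|J|=r$ contribute $\pi_*\omega$ modulo $\Omega^{r+1}$, by \eqref{marked}. Those with $|J|>r$ map into $\Omega^{r+1}$.
\end{proof}

\subsection{Passing to the limit}

Let $G$ be a countably based pro-$p$ group with enough inertia, and $N$ an inertially generated open normal subgroup. Choose a basis $N=N_1\supset N_2\supset\cdots$ of such subgroups. Let $\bar\rho:G_K\to G/N$ be surjective, and let $K'$ be generated by $\mu_{2p}$ and the field it cuts out. Then $\hat G=G\times_{G/N}\Delta$ is a group over $\Delta$. A local plan $\lambda$ in $\hat G$ is a family of lifts $G_v\to G$ of $\bar\rho$. The natural map $\rho_1:G_K\to\Delta=\hat G/N_1$ is a proper solution.

\begin{theo}\label{limit}
Suppose that $[\rho_1]$ lifts to $X(\hat G,\lambda)$. Then $\bar\rho$ lifts to a surjection $G_K\to G$ that is conjugate to $\lambda_v$ on $G_v$ for each $v\in S$. It can be chosen so that infinitely many primes split completely, and each $N_n$ is generated by the inertia groups that it contains.
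\end{theo}

\begin{proof}
Suppose that we have an enlarged plan in $\hat G$, on a set $S_n$. Suppose also that we have a proper solution $\rho_n$ for $\hat G/N_n$, unramified outside $S_n$, whose class lifts to a formal solution $\xi_n$ for $\hat G$.

Put $E=\hat G/N_{n+1}$. Choose finitely many inertial elements of $N_n$ whose images form a generating set $Y$ of $N_n/N_{n+1}$ stable under conjugation. Choose $m$ so that $p^m$ kills $\mu_0$ and $N_n/N_{n+1}$. For each chosen $y$, pick $x\in N_{n+1}$ with $xyx^{-1}=y^u$ and $1\ne u\in1+p^{3m}\Z_p$. This defines a homomorphism to $\hat G$ from $B=\Z_p\rtimes_u\Z_p$, whose generators we also call $y$ and $x$.

Take $Q$ so large that $1+Q\Z_p\subset u^{p^m\Z_p}$ for each $u$. If $v\nmid p$ splits completely in $K'(\mu_Q)$, then $q_v=u^a$ with $p^m\mid a$. As in \cite{HLMR}, we get a homomorphism
$$\lambda_{v,y}:G_v\to B\to\hat G,\qquad\tau_v\mapsto y,\quad\sigma_v\mapsto x^a.$$
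Its reduction to $E$ is of Scholz type.

The group $B$ has cohomological dimension $2$, so every $\theta\in Z^3(\hat G,\mu_0)$ can be trivialized on $B$. We have $H^2(B,\mu_0)=\Hom(\langle x\rangle,\Hom(\langle y\rangle,\mu_0))$, and this group dies on $G_v$ because $p^m\mid a$. So $\lambda_{v,y}^*\theta$ has a distinguished trivialization. If $\theta$ is inflated from $E$, this is the canonical one, since $B\to E$ factors through $\Z/p^{2m}$. Hence adding $\lambda_{v,y}$ to the plan leaves the set of formal solutions for $\hat G$ unchanged, compatibly with the corresponding identification for $E$.

Using new primes split in $K'(\mu_Q)$ and in the field of $\rho_n$, add to the plan one trivial local homomorphism, and one $\lambda_{v,y}$ for each $y$. By Theorem \ref{finite}, $\rho_n$ has a good proper lift $\rho_{n+1}$ to $E$ whose class is the image of $\xi_n$. At each of its auxiliary primes, add the appropriate $\lambda_{v,y}$ to the plan. By the previous paragraph, $[\rho_{n+1}]$ still lifts to a formal solution for $\hat G$. This completes the inductive step.

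The limit of the $\rho_n$ agrees with all the plans. So infinitely many primes split completely, and every $N_n/N_{n+1}$ is generated by images of inertia groups contained in $N_n$. The theorem follows.
\end{proof}

\subsection{The main results}

\begin{proof}[Proof of Theorem \ref{A}]
Assume $(ii)$. Then $G$ is countably based. Let $U=\Gal(L/F)$ be open. The group $\In(U)$ contains all inertia groups of $L/F$, including the archimedean ones, so its fixed field is unramified over $F$. Hence $U/\In(U)$ is finite, and it is trivial for $U=G$.

Assume $(i)$. Apply Theorem \ref{limit} with $N=G$, so that $\hat G=G\times\Delta$. Let $S$ contain the given places, and let all the maps $G_v\to G$, $v\in S$, be trivial. The inclusion $\Delta\subset\hat G$ lifts $[\rho_1]$ to $X(\hat G,\lambda)$. The resulting pro-$p$ extension $L/K$ is split above $p$, hence tame. If $\Gal(L/F)\supset N_n$, then $N_n$ fixes every unramified extension of $F$ in $L$. As $N_1=G$, this gives $(ii)$.
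\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The conditions are necessary: this is clear in $(2)$, and follows as above in $(1)$. For sufficiency we use Theorem \ref{limit} with $N=\In(G)$.

$(1)$ If $p$ does not divide the class number, the condition says that $G=N$, and Theorem \ref{A} applies. Suppose that $\mu_p\not\subset K$. Take $\bar\rho$ unramified, and a plan of unramified lifts. The prime-to-$p$ part of $\hat G$ is a direct factor with no non-zero invariants in $\mu_0$. So $H^*(\hat G,\mu_0)=0$, and likewise for $\Delta$. Thus $X(\hat G,\lambda)$ and $X(\Delta,\lambda)$ are single points, and $[\rho_1]$ lifts.

$(2)$ For $U\subset N$, the given surjections are unramified modulo $N$. There are only finitely many unramified homomorphisms $G_K\to G/N$, so one of them, $\bar\rho$, occurs for arbitrarily small $U$.

Consider the pairs $(\theta,\eta)$ with $\theta\in Z^3(\Delta,\mu_0)$, $\eta\in C^2(\hat G,\mu_0)$ and $d\eta=\theta$. Since $G$ is finitely presented, $H^2(\hat G,\mu_0)$ is finite. So up to changing $\eta$ by a coboundary there are finitely many pairs, and all are defined on one quotient $\hat G/U$. Take a surjection onto this $G/U$ as in the hypothesis, lifting $\bar\rho$. Let $S$ contain its ramified primes, and let $\lambda$ consist of its tame local lifts.

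The kernel of $H^3(\Delta,\lambda)\to H^3(\hat G,\lambda)$ consists of the classes $(\theta,(\lambda_v^*\eta))$. These already die in $H^3(\hat G/U,\lambda)$, and $\rho_1$ lifts to a solution for $\hat G/U$. So $[\rho_1]$ vanishes on the kernel. Any extension of it to $H^3(\hat G,\lambda)$ is a formal solution.
\end{proof}

\section{Analytic groups and examples}\label{s4}

\subsection{Applications}

\begin{proof}[Proof of Corollary \ref{C}]
Let $\mathfrak g$ be the Lie algebra of $G$, and $U$ a uniform open subgroup. Taking logarithms and exponentials shows that $1\ne y\in U$ is inertial if and only if $\log y$ is an eigenvector of some $\mathrm{ad}_x$ with non-zero eigenvalue. The span $\mathfrak i$ of these eigenvectors is stable under automorphisms, hence is an ideal. So $\exp(\mathfrak i\cap\log U)$ is a closed normal subgroup of $U$ \cite[Chapter 4]{DDMS}. It contains $\In(U)$, and both have Lie algebra $\mathfrak i$.

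Thus $G$ has enough inertia if and only if $\mathfrak i=\mathfrak g$. By \cite[\S3.4]{HLMR}, this holds if and only if $\mathfrak g$ is pluperfect. The second assertion follows from Theorems \ref{A} and \ref{B}. If $G$ is a tame Galois group and $\mathfrak i\ne\mathfrak g$, then $U/\In(U)$ is the group of an infinite unramified $p$-adic analytic extension of a number field. This contradicts \cite[Conjecture 5a]{FM}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
In $(1)$, every open subgroup is generated by torsion elements. For $(2)$ we follow \cite[\S3.7]{HLMR}. Conjugation by $\mathrm{diag}(u,u^{-1},1,\dots,1)$, with $u\in\Z_p^\times$ close to $1$, raises the elementary matrix $1+rE_{12}$ to the power $u^2$. So all conjugates of elementary matrices are inertial. The conjugates of the $E_{ij}$, $i\ne j$, span $\mathfrak{sl}_n(\Z)$. Hence inertial elements generate each layer of the congruence filtration, and so each congruence subgroup. A Sylow subgroup is generated by the first congruence subgroup and the upper triangular elementary matrices. Theorem \ref{A} applies in all cases.
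\end{proof}

\subsection{Two examples}

\begin{exem}\label{iwahori}
Let $p\ge5$, and let $G\subset\SL_2(\Z_p)$ consist of the matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ that are upper unitriangular modulo $p$. By Corollary \ref{D} it is a quotient of every $\Gta$. An inertial element has roots of unity as eigenvalues, and is therefore unipotent. The subgroup $P_2(G)$ is given by $p\mid b$ and $p^2\mid c$. Its unipotent elements satisfy $(a-1)^2=-bc$, so they lie in the proper subgroup where $a\equiv1\bmod p^2$. Thus $G$ is not stably inertially generated.
\end{exem}

\begin{exem}\label{minus15}
The criterion of Theorem \ref{B}$(1)$ fails for $p=2$ and $K=\Q(\sqrt{-15})$. The Hilbert class field of $K$ is $K(\sqrt5)$. The prime $\mathfrak p$ with $\mathfrak p^2=(5)$ is not principal, so it is inert in this field. Let $G=\exp\mathfrak l\subset\SL_2(\Z_2)$, where
$$\mathfrak l=\left\{64\begin{pmatrix}a&b\\c&-a\end{pmatrix}:\ a,b,c\in\Z_2,\ \ a\equiv0,\ c\equiv2b\pmod4\right\}.$$
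This group has enough inertia, by Corollary \ref{C}. Since $[\mathfrak l,\mathfrak l]\subset16\,\mathfrak l$, reduction of $b$ modulo $4$ is a homomorphism $\psi:G\to\Z/4$. The kernel $N$ of $2\psi$ is generated by the unipotent elements with $(a,b,c)=(0,2,0)$, $(0,0,4)$ and $(4,4,-4)$. If $b$ is odd, then $a^2+bc\equiv2\bmod4$ is not a square, so the element fixes no line in $\Q_2^2$. Inertial elements are again unipotent. Hence $\In(G)=N$, and $G/\In(G)\cong\Gal(K(\sqrt5)/K)$.

Suppose that $G$ were a quotient of $\Gta$. Then $2\psi$ would cut out $K(\sqrt5)$. The decomposition group of a ramified prime $v$ normalizes a non-trivial unipotent group, so it fixes a line and lies in $N$. At such a prime $5$ is a square and $\psi$ has order at most $2$, so the local symbol $\psi_v(5)$ vanishes. The prime $\mathfrak p$ is therefore unramified, with $\psi(\sigma_{\mathfrak p})$ odd, and $\psi_{\mathfrak p}(5)=2\psi(\sigma_{\mathfrak p})\neq0$. At all remaining primes $5$ is a unit and $\psi$ is unramified. This contradicts Artin reciprocity.
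\end{exem}

\begin{thebibliography}{99}
\bibitem{AH} F. G. Abramson, L. A. Harrington, \emph{Models without indiscernibles}, J. Symbolic Logic 43 (1978).
\bibitem{CKKPY} H.-J. Chung, D. Kim, M. Kim, J. Park, H. Yoo, \emph{Arithmetic Chern--Simons theory II}, arXiv:1609.03012.
\bibitem{De} J. L. Demeio, \emph{Solvable descent and the Grunwald problem for solvable groups}, arXiv:2604.18099.
\bibitem{DDMS} J. D. Dixon, M. du Sautoy, A. Mann, D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.
\bibitem{FM} J.-M. Fontaine, B. Mazur, \emph{Geometric Galois representations}, in: Elliptic curves, modular forms, and Fermat's last theorem (Hong Kong, 1993), International Press, 1995.
\bibitem{HLMR} F. Hajir, M. Larsen, C. Maire, R. Ramakrishna, \emph{On tamely ramified infinite Galois extensions}, arXiv:2401.05927.
\bibitem{HW} Y. Harpaz, O. Wittenberg, \emph{Z\'ero-cycles sur les espaces homog\`enes et probl\`eme de Galois inverse}, J. Amer. Math. Soc. 33 (2020).
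\bibitem{KLR} C. Khare, M. Larsen, R. Ramakrishna, \emph{Constructing semisimple $p$-adic Galois representations with prescribed properties}, Amer. J. Math. 127 (2005).
\bibitem{Ki} M. Kim, \emph{Arithmetic Chern--Simons theory I}, arXiv:1510.05818.
\bibitem{LS} D. Loughran, T. Santens, \emph{Malle's conjecture and Brauer groups of stacks}, arXiv:2412.04196.
\bibitem{NR} J. Ne\v set\v ril, V. R\"odl, \emph{Partitions of finite relational and set systems}, J. Combin. Theory Ser. A 22 (1977).
\bibitem{Ne} J. Neukirch, \emph{On solvable number fields}, Invent. Math. 53 (1979).
\bibitem{NSW} J. Neukirch, A. Schmidt, K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.
\bibitem{SW} W. Sawin, M. M. Wood, \emph{Distributions of unramified extensions of global fields}, arXiv:2602.21032.
\bibitem{Sm} A. Smith, \emph{$2^\infty$-Selmer groups, $2^\infty$-class groups, and Goldfeld's conjecture}, arXiv:1702.02325.
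\end{thebibliography}

\end{document}
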